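\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{On the spectrum of the wave operators in potential scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out the spectral analysis of the wave operator of a Schr\"odinger
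operator. It is the direct sum of one unilateral shift for each bound state and
of a unitary operator. If zero energy is regular, the absolutely continuous part
of the latter is equivalent to the part of the scattering operator on which the
time delay is positive. This is proved in every dimension $d\geq2$ for
potentials of order $|x|^{-\rho}$, $\rho>2$. In dimensions one and three, under
faster decay, we also treat singular thresholds, which contribute at most one
further arc. For potentials of fixed sign we obtain a complete classification of
the wave operators up to unitary equivalence.
\end{abstract}

\section{Introduction}

The wave operator $\Omega=\Omega_-$ of the pair $H_0=-\Delta$, $H=-\Delta+V$ is
an isometry of $\HH:=L^2(\R^d)$ into itself, and so it has a spectral theory of
its own. Putnam studied it in 1962. For unitary wave operators and perturbations
of fixed sign he obtained results on absolute continuity and on the size of the
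spectrum \cite{P1,P2}. Birman later proposed the spectral analysis of
re-expansion operators, of which wave operators are a basic example, as a
general problem \cite{Bi}. To our knowledge, the spectral multiplicity of
$\Omega$ has not been determined for general potentials in any dimension. In this
article we express it in terms of the scattering matrix $S(\lambda)$.

Let $N$ be the number of bound states of $H$ and let $\mathfrak s$ be the
unilateral shift. By asymptotic completeness and the Wold decomposition,
\begin{equation}\label{wold}
\Omega\cong\mathfrak s^{\oplus N}\oplus U,
\end{equation}
where $U$ is the unitary operator induced by $\Omega$ on
$\bigcap_n\Ran\Omega^n$. The problem is to identify $U$. We prove that for
almost every $\theta\in(0,2\pi)$ the multiplicity of its absolutely continuous
spectrum at $e^{i\theta}$ is
\begin{equation}\label{main}
m(\theta)=n_+(\theta)+\one_{(0,\theta_0)}(\theta).
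\end{equation}
Here $n_+(\theta)$ is the number of times an eigenvalue of $S(\lambda)$ passes
$e^{i\theta}$ counterclockwise as $\lambda$ runs from $0$ to $\infty$. Clockwise
passages are not counted. The angle $\theta_0$ vanishes unless $H$ has a
resonance at zero energy. The hypotheses are listed in Section~\ref{secframe},
and the full statement is Theorem~\ref{mainthm}. Since complex conjugation
exchanges $\Omega_-$ and $\Omega_+$, the results for $\Omega_+$ follow by
reflection in the real axis.

We comment on two aspects of \eqref{main}: its meaning in terms of time delay,
and the case in which it provides a complete set of unitary invariants.

\subsection{The role of the time delay}

An eigenvalue of $S(\lambda)$ moves counterclockwise when the Eisenbud--Wigner
time delay $-iS(\lambda)^*S'(\lambda)$ is positive on its eigenspace. Behind
\eqref{main} lies a scattering theory in discrete time, in which $\Omega$ is the
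perturbed evolution and the scattering operator $S$ is the free one. We show that
\begin{equation}\label{second}
\slim_{n\to+\infty}\Omega^nS^{-n}
\end{equation}
exists on the states of positive time delay. If $\theta_0=0$, it maps them onto
the absolutely continuous subspace of $U$.

The proof uses the description of $\Omega$, modulo compact operators, by a
unitary symbol on the boundary of a square, due to Kellendonk and Richard in one
dimension \cite{KR}; see \cite{RT} for three dimensions. One side of the square
carries $S$, and another one describes zero energy. The winding number of the
symbol is the number of counterclockwise passages through $e^{i\theta}$ minus the
number of clockwise ones. In \cite{KR} it is identified with $-N$, which is
Levinson's theorem. The symbol alone cannot give the multiplicity, because a
compact perturbation may destroy the absolutely continuous spectrum. We therefore
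prove that $\Omega$ approaches its symbol at an integrable rate. Each passage then
becomes a channel along which $\Omega$ transports states in one direction. We
establish the completeness of these channels by a discrete version of the method
of Enss \cite{En}, arranged so as to need only $1+\alpha$ derivatives of $S$.

\subsection{Potentials of fixed sign}

If $V\neq0$ has a fixed sign, then $U$ is purely absolutely continuous. Thus
\eqref{wold} and \eqref{main} determine $\Omega$ up to unitary equivalence. For a
repulsive potential in dimension $d\geq2$ the answer takes the form
\begin{equation}\label{half}
\Omega\oplus\Omega\cong S_{ac},\qquad \sigma(\Omega)=\sigma(S),\qquad
\|\Omega-1\|=\|S-1\|,
\end{equation}
where $S_{ac}$ is the absolutely continuous part of $S$; see
Corollary~\ref{correp}.

Some cases are left open. If $V$ changes sign, we do not determine the
eigenvalues of $U$, and we only confine its singular continuous spectrum to a
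closed null set, unless $V$ decays exponentially. We do not treat potentials with
$\rho\leq2$, nor singular thresholds in dimensions other than one and three.

\section{Potential scattering in $\R^d$}\label{secframe}

Let $V$ be a real measurable function with $|V(x)|\leq C\langle x\rangle^{-\rho}$,
where $\langle x\rangle=(1+|x|^2)^{1/2}$. We call zero energy \emph{regular} if
$(-\Delta+V)u=0$ has no nonzero solution which is bounded (for $d\leq2$) or which
tends to $0$ at infinity (for $d\geq3$). Throughout, one of the following is
assumed:
\begin{itemize}
\item[(a)] $d\geq2$, $\rho>2$, and zero energy is regular;
\item[(b)] $d=3$ and $\rho>11$;
\item[(c)] $d=1$ and $\rho>4$.
\end{itemize}
The wave operators $\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ then exist,
and their common range is the orthogonal complement of the $N<\infty$ bound
states. We put $S=\Omega_+^*\Omega_-$.

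Let $L^2_s=\langle x\rangle^{-s}L^2(\R^d)$ and $\h=L^2(\mathbb S^{d-1})$, with
$\h=\C^2$ if $d=1$. For $\lambda>0$ set
$$
[Z(\lambda)f](\omega)=2^{-1/2}\lambda^{(d-2)/4}\hat f(\sqrt\lambda\,\omega),
\qquad R_0(\lambda)=(H_0-\lambda-i0)^{-1}.
$$
The map $f\mapsto Z(\cdot)f$ identifies $\HH$ with $L^2(\R_+;\h)$ and diagonalizes
$H_0$. We use the following facts of stationary scattering theory
\cite{Ag,JMP,Ya}.

For $s>\frac12$, the operators $Z(\lambda):L^2_s\to\h$ and
$R_0(\lambda):L^2_s\to L^2_{-s}$ are compact. They are locally of class $C^\sigma$
in norm for every non-integer $\sigma<s-\frac12$. One has
$\|Z(\lambda)\|\leq C\lambda^{-1/4}$ for all $\lambda>0$, and
$\|R_0(\lambda)\|\to0$ as $\lambda\to\infty$. For $\frac12<s<\rho-\frac12$ and
$\lambda>0$, the operator $1+VR_0(\lambda)$ is invertible on $L^2_s$. With
$$
M(\lambda)=\big(1+VR_0(\lambda)\big)^{-1}VZ(\lambda)^*
$$
one has, for smooth $\psi$ with compact support in $\R_+$,
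\begin{equation}\label{stat}
S(\lambda)=1-2\pi iZ(\lambda)M(\lambda),\qquad
[(\Omega-1)\psi](\lambda)=Z(\lambda)\int_0^\infty
\frac{M(\mu)\psi(\mu)}{\mu-\lambda+i0}\,\dd\mu .
\end{equation}

We fix $0<\alpha<\delta<\frac12$ with $2+2\delta\leq\rho$, and write
$s_0=\frac12+\delta$ and $s_1=\frac32+\delta$.

\begin{lemma}\label{lemreg}
The maps $\lambda\mapsto M(\lambda):\h\to L^2_{s_0}$ and
$\lambda\mapsto S(\lambda)$ are locally of class $C^{1+\alpha}$ in norm on
$(0,\infty)$.
\end{lemma}

\begin{proof}
The operators $Z$ and $R_0$ are $C^\alpha$ for the weight $s_0$, and
$C^{1+\alpha}$ for the weight $s_1$. The potential maps $L^2_{-s_0}$ into
$L^2_{s_1}$ and $L^2_{-s_1}$ into $L^2_{s_0}$. Hence $(1+VR_0)^{-1}$ is $C^\alpha$
on both $L^2_{s_0}$ and $L^2_{s_1}$, and $M$ is $C^\alpha$ with values in
$L^2_{s_1}$. From
$$
M(\mu)-M(\lambda)=\big(1+VR_0(\mu)\big)^{-1}V
\Big[Z(\mu)^*-Z(\lambda)^*-\big(R_0(\mu)-R_0(\lambda)\big)M(\lambda)\Big]
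$$
we see that $M$ is differentiable with values in $L^2_{s_0}$, and that
$M'=(1+VR_0)^{-1}V[(Z')^*-R_0'M]$ is $C^\alpha$. In the same way
$(ZM)'=Z'M+ZM'$. Here the first product is taken through $L^2_{s_1}$ and the
second through $L^2_{s_0}$, so both are $C^\alpha$.
\end{proof}

We now pass to the variable $b=\frac12\ln\lambda$, by means of the unitary map
$\psi\mapsto\sqrt2\,e^b\psi(e^{2b})$ onto $L^2(\R;\h)$. Let $B$ be the
multiplication by $b$ and let $A=i\partial_b$, which is the generator of dilations
of $\R^d$. We keep the letters $Z$, $M$, $S$ for the operators of multiplication
by $Z(e^{2b})$, $M(e^{2b})$, $S(e^{2b})$. The Cauchy kernel in \eqref{stat} becomes
$1/\sinh(b'-b+i0)$. Since
$$
\int_\R\frac{e^{-iau}}{\sinh(u+i0)}\,\dd u=-2\pi i\,\vartheta(a),
\qquad \vartheta(a):=\frac1{1+e^{-\pi a}},
$$
we obtain, on functions of compact support, the factorization
\begin{equation}\label{fact}
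\Omega-1=-2\pi i\,Z\,\vartheta(A)\,M ,
\end{equation}
which is of the kind used in \cite{RT}. The kernel decays like $e^{-|b-b'|}$, so
on the same functions
\begin{equation}\label{shift}
e^{\mp B/2}\,\vartheta(A)\,e^{\pm B/2}=\vartheta(A\pm i/2).
\end{equation}
The functions $\vartheta(a\pm i/2)=(1\mp ie^{-\pi a})^{-1}$ are bounded. They tend
exponentially fast to $0$ at $-\infty$ and to $1$ at $+\infty$.

\section{Spectral multiplicity as a crossing number}\label{secabs}

This section makes no reference to a potential. Let $\h$ be any separable Hilbert
space, and let $\E$ be the $C^*$-algebra on $L^2(\R;\h)$ generated by the operators
$\varphi(A)\eta(B)\otimes k$, with $\varphi,\eta\in C([-\infty,\infty])$ and $k$ in
the algebra $\K(\h)$ of compact operators. Let $\square=[-\infty,\infty]^2$. The
restriction of $\varphi(a)\eta(b)k$ to $\partial\square$ extends to a
$*$-homomorphism $\E\to C(\partial\square;\K(\h))$, the \emph{symbol}, whose kernel
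is the ideal of compact operators; see \cite[Sec.~3.5]{GI} and \cite[Sec.~4]{KR}.
We extend it to $\C+\E$ by giving the identity the symbol $1$.

The four sides are treated alike by introducing
\begin{align*}
(X_1,Y_1)&=(-B,A),& (X_2,Y_2)&=(A,B),\\
(X_3,Y_3)&=(B,-A),& (X_4,Y_4)&=(-A,-B).
\end{align*}
Side $j$ is the one on which $X_j=+\infty$, and it is parametrized by the value $y$
of $Y_j$. In the spectral representation of $Y_j$ one has $X_j=i\partial_y$.

Let $W$ be an isometry with $W-1\in\E$. Its symbol $\Gamma$ takes isometric values
in $1+\K(\h)$, which are therefore unitary. Denote by $\Gamma_j(y)$ its restriction
to side $j$. We call $W$ \emph{admissible} if, for each $j$, either
$\Gamma_j\equiv1$, or $\Gamma_j$ is locally $C^{1+\alpha}$ on $\R$ and
\begin{equation}\label{rate}
\big\|\big(W-\Gamma_j(Y_j)\big)\chi(Y_j)\,\one(X_j\geq t)\big\|=O(t^{-1-\alpha})
\quad\text{as }t\to+\infty
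\end{equation}
for every $\chi\in C_c^\infty(\R)$.

A compactly supported operator-valued function $F$ of class $C^{1+\alpha}$ is
uniformly within $O(t^{-1-\alpha})$ of a function whose Fourier transform is
supported in $(-t/2,t/2)$. Consequently
\begin{equation}\label{jackson}
\|\one(X_j\leq t/2)\,F(Y_j)\,\one(X_j\geq t)\|=O(t^{-1-\alpha}),
\end{equation}
and \eqref{rate} remains true with such an $F$ in place of $\chi$.

For the rest of the section $W$ is admissible. The subspace
$\HH_u=\bigcap_n\Ran W^n$ reduces $W$. We denote by $P_u$ the projection onto it,
and by $U$ the unitary operator $W|_{\HH_u}$.

\subsection{Crossings}\label{seccross}

Let $\theta\in(0,2\pi)$. A \emph{crossing} at level $\theta$ is an interior point
$y$ of a side $j$ at which $e^{i\theta}$ is an eigenvalue of $\Gamma_j(y)$. Its
\emph{multiplicity} is the dimension of the eigenspace, and its \emph{form} is the
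compression of $-i\Gamma_j(y)^*\Gamma_j'(y)$ to that space. A crossing is
\emph{positive} or \emph{negative} if its form is positive or negative definite. The
level $\theta$ is \emph{regular} if $e^{i\theta}$ is not an eigenvalue of $\Gamma$ at
a corner and if each crossing at this level is positive or negative. We then write
$\nu_+(\theta)$ and $\nu_-(\theta)$ for the total multiplicities of the positive and
of the negative crossings.

\begin{lemma}\label{lemsard}
Almost every level is regular. If each $\Gamma_j$ is real analytic on $\R$, all but
countably many levels are regular.
\end{lemma}

\begin{proof}
Near a crossing, the eigenvalues close to $e^{i\theta}$ are finite in number, and
their arguments, arranged in increasing order, are Lipschitz functions of $y$.
Countably many such families cover all crossings. A Lipschitz function maps the set
where its derivative vanishes or does not exist to a null set. Hence, for almost
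every $\theta$, each branch has a nonzero derivative at each crossing at level
$\theta$. By first order perturbation theory, the right and left derivatives of the
lowest branch through a crossing are the smallest and the largest eigenvalue of its
form. The form is thus a nonzero scalar. The corners exclude only countably many
further levels.

In the analytic case the branches can be chosen analytic. Each has countably many
critical values, and two different branches meet in countably many points.
\end{proof}

Fix a regular level $\theta_*$. Its crossings are isolated, by first order
perturbation theory, and form a closed subset of $\partial\square$. So they are finite
in number. We label them by $l$, and omit this index, as well as that of the side,
when a single crossing is considered.

On a small compact interval $I$ around a crossing, the spectral projection of
$\Gamma(y)$ for a small arc around $e^{i\theta_*}$ has constant finite rank $k$ and is
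$C^{1+\alpha}$. Let $e(y):\C^k\to\h$ be a $C^{1+\alpha}$ family of isometries onto its
range, and put
$$
\gamma=e^*\Gamma e,\qquad Q=-i\gamma^*\gamma'.
$$
Differentiating $\Gamma e=e\gamma$ gives
$e^*\Gamma^*\Gamma'e+e^*e'=\gamma^*e^*e'\gamma+\gamma^*\gamma'$. The terms containing
$e^*e'$ cancel after compression to an eigenspace of $\gamma$, so $Q$ induces there the
form of the crossing. We may thus shrink the intervals $I_l$ so that they are disjoint
and so that $\pm Q\geq4c>0$ on $I$, the sign being that of the crossing. We continue $Q$
by constants on both sides of $I$, and extend $\gamma$ to $\R$ by solving
$\gamma'=i\gamma Q$. Then $\gamma'$ is bounded and uniformly $\alpha$-H\"older. The
eigenphases of $\gamma$ are locally monotone and bi-Lipschitz, so $\gamma(Y)$ has purely
absolutely continuous spectrum.

Choose $\chi\in C_c^\infty$ supported in the interior of $I$, with $0\leq\chi\leq1$ and
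$\chi=1$ on an open interval $I'$ containing the crossing. Define
$$
J=e(Y)\chi(Y):L^2(\R;\C^k)\to L^2(\R;\h).
$$
Then $\Gamma(Y)J=J\gamma(Y)$, and \eqref{rate} and \eqref{jackson} give
\begin{equation}\label{rateJ}
\big\|\big(WJ-J\gamma(Y)\big)\one(X\geq t)\big\|=O(t^{-1-\alpha}).
\end{equation}

By continuity of $\Gamma$ and compactness of $\partial\square$, there is an arc
$\widetilde\Delta\not\ni1$ centred at $e^{i\theta_*}$ with the following property. The
spectral subspace of $\Gamma(z)$ for $\widetilde\Delta$ is zero unless $z$ lies in one of
the $I'_l$, and in that case it is contained in $\Ran e_l(z)$. Let $\Delta$ be the
concentric open arc of half the length. Set
$$
\LL_l=\big\{\phi\in\Ran\one_\Delta\big(\gamma_l(Y)\big):\ \phi=0\text{ outside }I_l\big\}.
$$
Elements of $\LL_l$ vanish outside $I_l'$. Each of the $k_l$ eigenphases of $\gamma_l$
runs through $\Delta$ exactly once as $y$ runs through $I_l$. Hence $\gamma_l(Y)$ has
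constant multiplicity $k_l$ on $\Delta$ when restricted to $\LL_l$. It also follows that
all levels in $\Delta$ are regular and that $\nu_\pm$ are constant there.

\subsection{Propagation along a channel}

We put $u=\gamma^{-1}$ for a positive crossing and $u=\gamma$ for a negative one, and
write $u$ also for $u(Y)$. In both cases
$$
u^*Xu=X+v,\qquad v:=iu^*u'\geq4c,
$$
so $u$ moves states towards $X=+\infty$. The next lemma is a minimal velocity estimate,
proved by the usual method of propagation observables.

Fix a smooth function $h$ with $0\leq h\leq1$, $h=0$ on $(-\infty,1]$ and $h=1$ on
$[2,\infty)$. For $t\geq\max(1,2c)$ and $n\geq0$ let
$$
t_n=t+cn,\qquad h_n=h(X/t_n),\qquad P_t=\one(X\geq4t).
$$

\begin{lemma}\label{lemprop}
With a constant $C$ independent of $t$ and $n$,
\begin{align}
\|\one(X\leq3t_n)\,u^nP_t\|&\leq Ct_n^{-\alpha/2},\label{leak}\\
\|(h_{n+1}u-uh_n)\,u^nP_t\|&\leq Ct_n^{-1-\alpha/2}.\label{moving}
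\end{align}
Moreover, $(1-P_t)u^n$ and $P_tu^{-n}$ tend strongly to $0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Let $g$ and $\kappa$ be smooth, with $g'$ and $\kappa$ compactly supported. Let
$\xi=(X-x_0)/L$, where $x_0\in\R$ and $L\geq1$. Then
\begin{equation}\label{comm}
[g(\xi),u]=iL^{-1}u'\,g'(\xi)+O(L^{-1-\alpha}),\qquad [\kappa(\xi),v]=O(L^{-\alpha}),
\end{equation}
uniformly in $x_0$. Indeed, $g(\xi)$ is a convolution in $y$, and the modulus of its
kernel, multiplied by $|y-y'|$, is a rapidly decreasing function of $L(y-y')$. The first
formula follows from Young's inequality and from
$u(y')-u(y)=u'(y)(y'-y)+O(|y-y'|^{1+\alpha})$. The second follows in the same way from the
H\"older continuity of $v$.

Now choose $g$ with $g=1$ on $(-\infty,-1]$, $g=0$ on $[0,\infty)$ and $g'=-\kappa^2$. Fix
$n$, and let $L=t_n$ and $\xi_m=(X-4t_m)/L$. By \eqref{comm} and Taylor's formula,
\begin{align*}
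u^*g(\xi_{m+1})u&=g(\xi_{m+1})-L^{-1}\kappa(\xi_{m+1})\,v\,\kappa(\xi_{m+1})
+O(L^{-1-\alpha}),\\
g(\xi_m)&=g(\xi_{m+1})-4cL^{-1}\kappa(\xi_{m+1})^2+O(L^{-2}).
\end{align*}
Since $v\geq4c$, we get $u^*g(\xi_{m+1})u\leq g(\xi_m)+CL^{-1-\alpha}$. We iterate this and
use $n\leq L/c$ to obtain $u^{-n}g(\xi_n)u^n\leq g(\xi_0)+CL^{-\alpha}$. As
$g(\xi_0)P_t=0$ and $g(\xi_n)\geq\one(X\leq3t_n)$, this proves \eqref{leak}.

Next, $h_{n+1}u-uh_n=[h_{n+1},u]+u(h_{n+1}-h_n)$ and $2t_{n+1}\leq3t_n$. By \eqref{comm},
this operator has the form $T_n\one(X\leq3t_n)+O(t_n^{-1-\alpha})$ with
$\|T_n\|\leq C/t_n$. So \eqref{moving} follows from \eqref{leak}.

Conjugation by $e^{ixY}$ fixes $u$ and translates $X$. Hence \eqref{leak} also holds with
$X$ replaced by $X+x$, for any $x\in\R$, which gives $(1-P_t)u^n\to0$ on a dense set. The
adjoint of \eqref{leak} gives $P_tu^{-n}\to0$ on a dense set.
\end{proof}

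The bound \eqref{leak} is not summable in $n$, but \eqref{moving} is. This is the reason
for the moving cutoffs in the following form of Cook's argument.

\begin{lemma}\label{lemcook}
The limit
$$
\Theta=\begin{cases}
\slim\limits_{n\to+\infty}W^nJu^n&\text{for a positive crossing,}\\[1mm]
\slim\limits_{n\to+\infty}W^{*n}Ju^n&\text{for a negative crossing}
\end{cases}
$$
exists and satisfies
\begin{equation}\label{close}
\|(\Theta-J)P_t\|\leq Ct^{-\alpha/2},\qquad UP_u\Theta=P_u\Theta\,\gamma(Y).
\end{equation}
For a positive crossing, $\Ran\Theta\subset\HH_u$ and $\|\Theta\phi\|=\|\chi\phi\|$.
\end{lemma}

\begin{proof}
Let $J_n=Jh_nu^nP_t$, so that $J_0=JP_t$. For a positive crossing,
$$
WJ_{n+1}-J_n=(WJ-J\gamma)h_{n+1}u^{n+1}P_t+Ju^{-1}(h_{n+1}u-uh_n)u^nP_t .
$$
For a negative crossing,
$$
J_{n+1}-WJ_n=(J\gamma-WJ)h_nu^nP_t+J(h_{n+1}u-uh_n)u^nP_t .
$$
By \eqref{rateJ} and \eqref{moving}, these operators have norm $O(t_n^{-1-\alpha/2})$.
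Multiplying them by $W^n$ and $W^{*(n+1)}$, respectively, gives the increments of the
sequences $W^nJ_n$ and $W^{*n}J_n$; in the second case we use $W^*W=1$. These sequences
therefore converge in norm, and their limits are within $Ct^{-\alpha/2}$ of $JP_t$. By
\eqref{leak}, $\|J_n-Ju^nP_t\|\to0$. So $\Theta$ exists on $\Ran P_t$ and obeys the
estimate in \eqref{close}.

The vectors on which the limit exists form a closed subspace, invariant under $u^{\pm1}$.
It contains $u^{-n}P_tu^n\phi$, which tends to $\phi$, and so it is the whole space.

For a positive crossing $W\Theta u=\Theta$. Thus $W\Ran\Theta=\Ran\Theta$, which implies
$\Ran\Theta\subset\HH_u$. Also $\|W^nJu^n\phi\|=\|\chi\phi\|$. For a negative crossing
$W^*\Theta u=\Theta$. In both cases the intertwining relation follows on applying $P_u$.
\end{proof}

\subsection{Completeness of the channels}

\begin{proposition}\label{propcomp}
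The subspaces $\Theta_l\LL_l$ of the positive crossings are mutually orthogonal, and their
sum is the absolutely continuous part of $\Ran\one_\Delta(U)$. The singular part of
$\Ran\one_\Delta(U)$ has finite dimension.
\end{proposition}

\begin{proof}
For each crossing let $E_l=J_lh(X)J_l^*$, where $X$ belongs to the side of that crossing.
This operator lies in $\E$. Its symbol is $\chi_l^2e_le_l^*$ on $I_l$ and $0$ elsewhere, so
$E_lE_{l'}$ is compact for $l\neq l'$. For $\phi\in\LL_l$, Lemma~\ref{lemprop} shows that
$J_lu_l^n\phi$ tends weakly to $0$, and that
$(1-E_l)J_lu_l^n\phi=J_l(1-h(X))u_l^n\phi$ tends to $0$ in norm. Since $W$ is isometric,
the orthogonality follows.

By \eqref{close}, the range of $P_u\Theta_l$ lies in the absolutely continuous subspace of
$U$, for crossings of both signs. For a positive crossing, $\Theta_l$ is isometric on
$\LL_l$ and annihilates the functions which vanish on $I_l$. Therefore
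$\one_\Delta(U)\Ran\Theta_l=\Theta_l\LL_l$. Let $\MM$ be the orthogonal complement of these
subspaces in $\Ran\one_\Delta(U)$. It reduces $U$, and $\Theta_l^*\MM=\{0\}$ for each
positive crossing. It remains to prove that $\dim\MM<\infty$.

Choose $f\in C(\R)$ such that $f(\cos(\theta-\theta_*))$ equals $1$ for
$e^{i\theta}\in\Delta$ and $0$ for $e^{i\theta}\notin\widetilde\Delta$. The operator
$F=f\big(\mathrm{Re}(e^{-i\theta_*}W)\big)$ belongs to $\E$ and acts as the identity on
$\Ran\one_\Delta(U)$. By the choice of $\widetilde\Delta$, the symbol of $(1-\sum_lE_l)F$
vanishes, so this operator is compact. The operators $(h(X)-P_t)J_l^*$ are compact as well.
Thus, if $\psi_n\in\MM$ are unit vectors tending weakly to $0$, then
$$
1\leq\liminf_n\sum_l\|P_tJ_l^*\psi_n\|
\leq\liminf_n\sum_l\|P_t\Theta_l^*\psi_n\|+Ct^{-\alpha/2},
$$
where we have used \eqref{close}. We fix $t$ so large that the last term is at most
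$\frac12$. Every such sequence then satisfies
\begin{equation}\label{enss}
\liminf_n\sum_{l\ \mathrm{negative}}\|P_t\Theta_l^*\psi_n\|\geq\tfrac12 .
\end{equation}

Suppose that $\MM$ contains an absolutely continuous unit vector $\psi$, and take
$\psi_n=U^{-n}\psi$. For a negative crossing,
$P_t\Theta_l^*\psi_n=P_tu_l^{-n}\Theta_l^*\psi$ tends to $0$ by Lemma~\ref{lemprop}. This
contradicts \eqref{enss}. So $\MM$ is singular, and then $\Theta_l^*\MM=\{0\}$ for the
negative crossings too. By \eqref{enss}, $\MM$ contains no infinite orthonormal sequence.
\end{proof}

Countably many arcs $\Delta$ cover the regular levels. Together with
Lemma~\ref{lemsard}, the proposition thus gives the following result.

\begin{theorem}\label{thmabs}
Let $W$ be an admissible isometry, with unitary part $U$. The regular levels form an open
set of full measure. On the corresponding part of the unit circle, $U$ has no singular
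continuous spectrum, and its eigenvalues have finite multiplicity and no accumulation
point. The absolutely continuous spectrum of $U$ has multiplicity $\nu_+(\theta)$ at
$e^{i\theta}$ for almost every $\theta$.
\end{theorem}

\begin{remark}
For self-adjoint Toeplitz operators with scalar symbol, the multiplicity is expressed
through the level sets of the symbol by the theorem of Ismagilov and Rosenblum
\cite{Is,Ro}. Carey and Pincus analysed isometries which intertwine operators with trace
class difference by means of determining functions \cite{CP}. A stationary theory of
channels attached to the singularities of a self-adjoint operator is developed in
\cite{PY}. In Theorem~\ref{thmabs} the symbol is operator-valued and no trace class
condition is imposed. This is what allows $\rho>2$ in all dimensions.
\end{remark}

\section{The spectrum of the wave operator}

We now show that $\Omega$ is admissible. Its symbol will be $S$ on side $2$, and $1$ on
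sides $3$ and $4$. Side $1$ corresponds to zero energy.

\subsection{Positive energies}

\begin{lemma}\label{lemrate}
For every $\chi\in C_c^\infty(\R)$,
$\|(\Omega-S)\chi(B)\one(A\geq t)\|=O(t^{-1-\alpha})$.
\end{lemma}

\begin{proof}
By \eqref{stat}, \eqref{fact} and \eqref{shift},
$$
(\Omega-S)\chi(B)=2\pi i\,\big[Ze^{B/2}\big]\,\big(1-\vartheta(A+i/2)\big)\,
\big[e^{-B/2}M\chi(B)\big].
$$
We take $L^2_{s_0}$ as the intermediate space. The first bracket is bounded, because
$\|Z(\lambda)\|\leq C\lambda^{-1/4}$. By Lemma~\ref{lemreg}, the last bracket is a
compactly supported $C^{1+\alpha}$ function of $B$. The claim follows from \eqref{jackson}
and the bound $|1-\vartheta(a+i/2)|\leq\min(1,e^{-\pi a})$.
\end{proof}

\subsection{Zero energy}

In the cases (a)--(c) the limit $S(0)$ exists. If $d=3$ and $H$ has a zero energy
resonance, we set $\theta_0=\pi$. If $d=1$ and zero energy is not regular, the eigenvalues
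of $S(0)$ are $e^{\pm i\theta_0}$ with $\theta_0\in[0,\pi]$, which defines $\theta_0$. In
all other cases $\theta_0=0$.

\begin{proposition}\label{propadm}
The isometry $\Omega$ is admissible, with $\Gamma_2(b)=S(e^{2b})$ and
$\Gamma_3=\Gamma_4=1$. Every crossing on side $1$ is positive or negative. The positive
crossings at level $\theta$ on that side have total multiplicity
$\one_{(0,\theta_0)}(\theta)$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lemreg} and~\ref{lemrate} give the conditions required on side $2$. We have to
show that $\Omega-1\in\E$, to compute the symbol, and to examine side $1$.

Suppose that $F$ and $G$ are norm continuous on $[-\infty,\infty]$, with values in the
compact operators from an auxiliary Hilbert space to $\h$ and from $\h$ to that space,
respectively. If $\varphi\in C([-\infty,\infty])$, then $F(B)\varphi(A)G(B)$ lies in $\E$
and has the symbol $F(b)\varphi(a)G(b)$. This is seen by approximating $F$ and $G$
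uniformly by finite sums of scalar functions times constant operators.

\medskip\noindent
\emph{Case} (a). We use the auxiliary space $L^2_s$ with $s=1+\delta$. As
$\lambda\to\infty$, both $Z(\lambda)$ and $M(\lambda)$ tend to $0$. We claim that, as
$\lambda\to0$, $Z(\lambda)$ converges and $M(\lambda)\to0$. By \eqref{fact}, it then follows
that $\Omega-1\in\E$ and $\Gamma_1=\Gamma_3=\Gamma_4=1$.

Let $d\geq3$. Since $s>1$, $Z(\lambda)\to0$ and $R_0(\lambda)\to(-\Delta)^{-1}$ in norm
\cite{Ya}. If $f+V(-\Delta)^{-1}f=0$ with $f\in L^2_s$, then $w=(-\Delta)^{-1}f$ lies in
$L^{2d/(d-2)}$ and solves $(-\Delta+V)w=0$. By elliptic regularity it tends to $0$ at
infinity, so it vanishes. By the Fredholm alternative $(1+VR_0(\lambda))^{-1}$ stays bounded,
and $M(\lambda)\to0$.

Let $d=2$, and note that regularity implies $V\neq0$. Now $Z(\lambda)^*$ converges to an
operator whose range consists of the constants. Furthermore,
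$$
R_0(\lambda)f=g(\lambda)\textstyle\int f+G_0f+o(1)\|f\|_{L^2_s}\quad\text{in }L^2_{-s},
$$
where $|g(\lambda)|\to\infty$ and $G_0$ is the compact operator with kernel
$-\frac1{2\pi}\ln|x-y|$. If $M(\lambda)$ did not tend to $0$, there would be
$\lambda_n\to0$, unit vectors $f_n\in L^2_s$ and bounded numbers $c_n$ with
$$
f_n+VG_0f_n+g(\lambda_n)\big(\textstyle\int f_n\big)V=c_nV+o(1).
$$
Then $g(\lambda_n)\int f_n$ is bounded. A subsequence of $f_n$ thus converges in norm to some
$f\neq0$ with $\int f=0$ and $f=V(c_0-G_0f)$, where $c_0$ is a constant. The function
$c_0-G_0f$ is a nonzero bounded solution of $(-\Delta+V)w=0$, contrary to regularity.

\medskip\noindent
\emph{Case} (b). We use $L^2_s$ with $s=\rho/2$, and write $k=\sqrt\lambda=e^b$. Taylor's
formula gives
$$
\widetilde Z:=e^{-b/2}Z=Z_0+kZ_1+O(k^2),
$$
where the range of $Z_0^*$ consists of the constants. We take three facts from Jensen and
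Kato \cite{JK}. First, as an operator from $L^2_s$ to $L^2_{-s}$,
$$
R(\lambda):=(H-\lambda-i0)^{-1}=-k^{-2}\Pi_0+k^{-1}C_{-1}+O(1),
$$
where $\Pi_0$ is the projection onto $\ker H$ and $C_{-1}$ is a bounded operator. Second,
$\Pi_0V1=0$. Third, $S(0)=1$ in the absence of a resonance, and $S(0)=1-2\Pi$ in its
presence, where $\Pi$ is the projection onto the constants in $\h$. The first two facts give
$$
\widetilde M:=e^{b/2}M=k\,\big(V-VR(\lambda)V\big)\widetilde Z^*=M_0+O(k),
$$
and so $S(0)=1-2\pi iZ_0M_0$.

Let $\eta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By
\eqref{fact} and \eqref{shift},
$$
\Omega-1=-2\pi i\,\widetilde Z\,\vartheta(A-i/2)\,\widetilde M\eta(B)
-2\pi i\,Z\,\vartheta(A)\,M\big(1-\eta(B)\big).
$$
Both terms lie in $\E$. We read off that $\Gamma_3=\Gamma_4=1$ and
$$
\Gamma_1(a)=1+\vartheta(a-i/2)\big(S(0)-1\big).
$$
The differences $\widetilde Z-Z_0$ and $\widetilde M-M_0$ are $O(e^b)$ as $b\to-\infty$, and
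the kernel of $\vartheta(A-i/2)$ decays exponentially away from the diagonal. Hence, for some
$\varepsilon>0$,
\begin{equation}\label{low}
\big\|\big(\Omega-\Gamma_1(A)\big)\one(B\leq-t)\big\|=O(e^{-\varepsilon t}).
\end{equation}
By \eqref{jackson}, this implies \eqref{rate} for $j=1$. Without a resonance, $\Gamma_1=1$.
With a resonance, the only eigenvalue of $\Gamma_1(a)$ other than $1$ is simple and equals
$$
1-2\vartheta(a-i/2)=-\tanh(\pi a)+i/\cosh(\pi a).
$$
It runs counterclockwise, with nonzero speed, through the upper half circle.

\medskip\noindent
\emph{Case} (c). We decompose $\h=\C^2$ into its even and odd parts. The formula of
\cite[Sec.~3]{KR} holds whenever $\langle x\rangle^\sigma V\in L^1$ for some
$\sigma>\frac52$. In our notation it reads
$$
\Omega=1+D(A)(S-1)+K,\qquad
D(a)=\begin{pmatrix}\vartheta(a+i/2)&0\\0&\vartheta(a-i/2)\end{pmatrix}.
$$
Here $[Kf](x)=(2\pi)^{-1/2}\int K(x,k)\hat f(k)\,\dd k$ is a Hilbert--Schmidt operator. It is
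shown there that $|K(x,k)|\leq C\langle x\rangle^{-\beta}$ for $|k|\leq1$, with some
$\beta>\frac12$. Therefore $\|K\one(B\leq-t)\|=O(e^{-t/2})$.

Since $\langle x\rangle^3V\in L^1$, the Jost solutions are $C^2$ in $k$, and
$S(\lambda)=S(0)+O(\sqrt\lambda)$. Also $S(\lambda)\to1$ at infinity \cite{DT}. So
$\Omega-1\in\E$, $\Gamma_3=\Gamma_4=1$, and \eqref{low} holds with
$\Gamma_1(a)=1+D(a)(S(0)-1)$.

The possible values of $S(0)$ are listed in \cite[Sec.~4.1]{KR}. If zero energy is regular,
$S(0)=\mathrm{diag}(-1,1)$. The nontrivial eigenvalue of $\Gamma_1(a)$ is then
$-\tanh(\pi a)-i/\cosh(\pi a)$, which runs clockwise, and all crossings are negative.
Otherwise
$$
S(0)=\begin{pmatrix}p&r\\-\bar r&p\end{pmatrix},\qquad p=\cos\theta_0,\quad p^2+|r|^2=1.
$$
Let $w(a)=(1+e^{-2\pi a})^{-1}$, which equals both $\mathrm{Re}\,\vartheta(a\pm i/2)$ and
$|\vartheta(a\pm i/2)|^2$. Then
$$
\mathrm{tr}\,\Gamma_1(a)=2-2(1-p)w(a),\qquad \det\Gamma_1(a)=1 .
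$$
If $p=1$, then $\Gamma_1=1$. If $p<1$, the eigenvalues are $e^{\pm i\theta(a)}$, where
$\theta(a)$ increases from $0$ to $\theta_0$ with positive derivative. So there is one simple
positive crossing at each level in $(0,\theta_0)$, and all other crossings are negative.
\end{proof}

We can now state the result in terms of $S$ alone. By Proposition~\ref{propadm}, a level
$\theta\in(0,2\pi)$ is regular if and only if $e^{i\theta}\notin\sigma(S(0))$ and
$-iS(\lambda)^*S'(\lambda)$ is definite on $\ker(S(\lambda)-e^{i\theta})$ for every
$\lambda>0$. For such $\theta$, let $n_+(\theta)$ and $n_-(\theta)$ be the sums of the
dimensions of those kernels on which it is positive and negative, respectively. Let $\HH_+$
consist of the $\psi\in L^2(\R_+;\h)$ such that, for almost every $\lambda$, $\psi(\lambda)$
lies in the closed span of the eigenspaces of $S(\lambda)$ with regular level and positive time
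delay.

\begin{theorem}\label{mainthm}
Assume one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)}, and let $U$ be the unitary part of
$\Omega$ in \eqref{wold}.
\begin{enumerate}
\item The absolutely continuous spectrum of $U$ has the multiplicity \eqref{main}, which is
finite, for almost every $\theta$.
\item The regular levels form an open set of full measure. On the corresponding part of the
unit circle, $U$ has no singular continuous spectrum, and its eigenvalues have finite
multiplicity and no accumulation point. If $V$ decays exponentially, $U$ has no singular
continuous spectrum at all.
\item The limit \eqref{second} exists on $\HH_+$. It is an isometry into the absolutely
continuous subspace of $U$, and it intertwines $S$ and $U$. It is onto if $\theta_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{propadm}, Theorem~\ref{thmabs} applies to $\Omega$, with
$\nu_+=n_++\one_{(0,\theta_0)}$. If $V$ decays exponentially, $S(\lambda)$ is real analytic on
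$(0,\infty)$. By Lemma~\ref{lemsard}, the irregular levels are then countable and carry no
continuous measure. This proves the first two statements.

The space $\HH_+$ is the closed span of the subspaces $J_l\LL_l$ which belong to the positive
crossings on side $2$, as $\Delta$ varies. For these crossings $S^{-n}J_l=J_lu_l^n$, so
$\Omega^nS^{-n}J_l\phi\to\Theta_l\phi$. If $\theta_0=0$, there are no other positive crossings.
The third statement thus follows from Proposition~\ref{propcomp}.
\end{proof}

\begin{remark}
No such theorem holds for arbitrary trace class perturbations. Let $T$ be the multiplication by
$x$ on $L^2(0,1)$, and let $P$ be the projection onto the span of the indicator functions of the
intervals $(2^{-n-1},2^{-n})$, $n\geq0$. Then $TP$ is of trace class, and $Pe^{-itT}\to0$
strongly as $|t|\to\infty$. Let $W$ be any unitary operator which equals $1$ on $\ker P$. Then
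$WTW^*-T$ is of trace class, and both wave operators of this pair are equal to $W$. The
scattering operator is $1$, whereas the restriction of $W$ to $\Ran P$ is arbitrary.
\end{remark}

\section{Classification for potentials of fixed sign}

The next proposition rests on the positive commutator argument of Putnam \cite{P2} and Kato
\cite{Ka}. We give the proof, since $\Omega$ need not be unitary and $V$ may vanish on an open
set.

\begin{proposition}\label{propsign}
If $V\geq0$ or $V\leq0$, and $V$ is not almost everywhere zero, then $U$ is purely absolutely
continuous.
\end{proposition}

\begin{proof}
Fix a large $\tau>0$, and let $T_0=(H_0+\tau)^{-1}$ and $T=(H+\tau)^{-1}$. The operator
$G=T_0-T=TVT_0$ has a fixed sign. The relation $T\Omega=\Omega T_0$ gives
$\Omega^*T\Omega-T=G$. For $\psi\in\HH_u$, the numbers $\langle U^n\psi,GU^n\psi\rangle$ are
therefore the increments of the bounded sequence $\langle U^n\psi,TU^n\psi\rangle$, and
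$$
\sum_{n\in\Z}\big\||G|^{1/2}U^n\psi\big\|^2<\infty .
$$
Hence, for every $f\in\HH$, the measure $\langle|G|^{1/2}f,\one_{(\cdot)}(U)\psi\rangle$ has
square summable Fourier coefficients and is absolutely continuous. If $\psi$ lies in the
singular subspace $\HH_s$ of $U$, this measure vanishes. So $G=0$ on $\HH_s$.

It follows that $\Omega T_0\psi=TU\psi=T_0U\psi$ for $\psi\in\HH_s$. In particular
$T_0\psi=\Omega^nT_0U^{-n}\psi$ lies in $\HH_u$. As $T_0$ intertwines $U|_{\HH_s}$ with $U$, it
maps $\HH_s$ into itself. Thus $\HH_s$ reduces $H_0$. For $\psi\in\HH_s$ and $r>0$, the function
$w=T_0\one(H_0\leq r)\psi$ satisfies $TVw=0$, and hence $Vw=0$. It is real analytic and vanishes
on a set of positive measure, so $w=0$. Letting $r\to\infty$ gives $\psi=0$.
\end{proof}

\begin{theorem}\label{thmsign}
Assume one of {\rm(a)}, {\rm(b)}, {\rm(c)}, and let $V\neq0$ have a fixed sign. Then $\Omega$ is
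unitarily equivalent to the direct sum of $N$ unilateral shifts and of the multiplication by
$e^{i\theta}$ on
$$
\int_{(0,2\pi)}^{\oplus}\C^{m(\theta)}\,\dd\theta,
$$
with $m$ given by \eqref{main}. The wave operators of two such potentials are unitarily
equivalent if and only if they have the same $N$ and almost everywhere the same $m$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{mainthm} and Proposition~\ref{propsign} with the uniqueness of the Wold
decomposition.
\end{proof}

\begin{corollary}\label{correp}
If $d\geq2$, $\rho>2$, $V\geq0$ and $V\neq0$, then \eqref{half} holds.
\end{corollary}

\begin{proof}
The modulus of a zero energy solution is subharmonic. By the maximum principle, and by
Liouville's theorem if $d=2$, zero energy is regular. There are no bound states, so $\Omega=U$ is
unitary and purely absolutely continuous, with multiplicity $n_+$.

The identity $\Omega^*-S^*=-\Omega^*(\Omega-S)S^*$ and \eqref{jackson} show that $\Omega^*$ is
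admissible too. Its positive crossings at level $2\pi-\theta$ are the negative crossings of
$\Omega$ at level $\theta$. Theorem~\ref{thmabs} thus gives $n_+=n_-$ almost everywhere. Over each
arc $\Delta$, the operator $S$ is equivalent to the direct sum of the $\gamma_l(Y)|_{\LL_l}$ over
the crossings of both signs. So $S_{ac}$ has multiplicity $n_++n_-=2n_+$, which is the first claim.

Since $\Omega$ has no eigenvalues, its spectrum equals its essential spectrum. This is the union of
the spectra of the values of its symbol, that is, $\sigma(S)$. The equality of the norms follows
because both operators are unitary.
\end{proof}

\begin{remark}
The second term in \eqref{main} is already visible for the reflectionless potentials on the line.
These are negative and decay exponentially. If the eigenvalues are
$-\kappa_1^2,\dots,-\kappa_N^2$ with $N\geq1$, then $S(k^2)$ is the scalar
$\prod_j(k+i\kappa_j)/(k-i\kappa_j)$ \cite{DT}. Its argument decreases, so $n_+=0$, and
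$S(0)=(-1)^N$. By Theorem~\ref{thmsign}, $\Omega\cong\mathfrak s^{\oplus N}$ if $N$ is even. If $N$
is odd, $\Omega$ is equivalent to the direct sum of $\mathfrak s^{\oplus N}$ and of the
multiplication by $e^{i\theta}$ on $L^2(0,\pi)$.
\end{remark}

\end{document}
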